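\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}

\begin{document}

\title[The exponent of a defect group]
{On the exponent of a defect group and the number of characters in a block}
\author{Claude}
\date{Autonomous unpublished manuscript}

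\begin{abstract}
We prove that there is an absolute constant $C$ such that, for every
prime $p$ and every $p$-block $B$ of a finite group, the defect groups
of $B$ have exponent at most $k(B)^C$. So a bound of
H\'ethelyi--K\"ulshammer type holds with the prime $p$ replaced by the
order of any element of a defect group, and Brauer's Problem~21 has a
polynomial answer for defect groups of bounded rank. The result is
deduced from a bound in terms of the number of subsections of $B$. In
particular, the exponent of a Sylow $p$-subgroup of any finite group
is polynomially bounded in terms of $p$ and the number of conjugacy
classes of $p$-elements. The proof combines a count of commuting pairs
with the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with defect group
$D\neq1$, and let $k(B)$ be the number of irreducible ordinary
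characters in $B$. How large can $D$ be when $k(B)$ is given? Brauer's
Problem~21 \cite{Brauer} asks whether $|D|$ is bounded in terms of
$k(B)$. H\'ethelyi and K\"ulshammer \cite{HK} proposed a precise bound
for the prime, namely
\begin{equation}\label{eq:HK}
k(B)\geq 2\sqrt{p-1}.
\end{equation}
Mar\'oti \cite{Maroti} proved the corresponding inequality for the
class number $k(G)$, and Hung and Schaeffer Fry \cite{HSF} proved
\eqref{eq:HK} for principal blocks. K\"ulshammer and Robinson \cite{KR}
showed that the Alperin--McKay conjecture implies a positive answer to
Problem~21, and Moret\'o, Rizo and Schaeffer Fry \cite{MRS} settled the
problem for principal blocks. Very recently Fan \cite{Fan} proved
\eqref{eq:HK} and solved Problem~21 for all blocks.

The two answers are far apart in size. The bound for $p$ is quadratic
in $k(B)$, while Fan's bound for $|D|$ is doubly exponential. No
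polynomial bound for $|D|$ exists, since Kov\'acs and Leedham-Green
\cite{KL} constructed groups of order $p^p$ with fewer than $p^3$
conjugacy classes. This leaves the question of which features of $D$,
other than the prime, are polynomially controlled by $k(B)$.

The natural candidate is the exponent. Suppose that $\exp(D)=p^e$.
Counting element orders gives $k(B)\geq e+1$, and together with
\eqref{eq:HK} this yields only $\exp(D)\leq k(B)^{2k(B)}$. Better
bounds come easily from elements of $\bZ(D)$, few of whose generators
can be fused (see also \cite{Otokita}). A noncentral element, on the
other hand, may be conjugate to all generators of the cyclic group it
generates. Our main result says that the exponent is polynomially
bounded all the same.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $p$
is a prime and $B$ is a $p$-block of a finite group with defect group
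$D$, then
\[
\exp(D)\leq k(B)^C.
\]
\end{theorem}

Cyclic $p$-groups show that a polynomial bound is the best one can ask
for. Applied to principal blocks, Theorem~\ref{thm:main} gives
$k(G)\geq o(g)^{1/C}$ for every element $g$ of prime power order in a
finite group $G$. This fails for elements of arbitrary order, as
$\Sy_n$ has $\exp(O(\sqrt n))$ classes and has elements of order
$\exp((1+o(1))\sqrt{n\log n})$.

Once the prime is known, Brauer characters play no role in the bound.
Let $s(B)$ be the number of conjugacy classes of $B$-subsections, so
that $s(B)\leq k(B)$. For the principal block of $G$, this is the
number $k_p(G)$ of conjugacy classes of $p$-elements of $G$, the
identity included.

\begin{theorem}\label{thm:subsections}
There is an absolute constant $C$ such that
\[
\exp(D)\leq \bigl(p\cdot s(B)\bigr)^C
\]
for every prime $p$ and every $p$-block $B$ of a finite group with
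defect group $D$. In particular, the Sylow $p$-subgroups of a finite
group $G$ have exponent at most $(p\cdot k_p(G))^C$.
\end{theorem}

The factor $p$ is needed, as $k_p(C_p\rtimes C_{p-1})=2$.
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:subsections} and
\eqref{eq:HK}. This deduction is the only place where we use a theorem
of \cite{Fan}, and for principal blocks \cite{HSF} suffices.

Inequality \eqref{eq:HK} gives a polynomial bound in Problem~21 when
the defect is bounded. We can now replace the defect by the rank. Here
the \emph{rank} of a $p$-group is the least $r$ such that all its
subgroups can be generated by $r$ elements.

\begin{corollary}\label{cor:rank}
There is an absolute constant $C$ such that, if $B$ is a $p$-block
whose defect group $D$ has rank $r\geq1$, then
\[
|D|\leq \bigl(p\cdot s(B)\bigr)^{Cr\log(2r)}
\quad\text{and}\quad
|D|\leq k(B)^{Cr\log(2r)}.
\]
\end{corollary}

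We do not determine the best constant in Theorem~\ref{thm:main}. In
particular, our method falls short of deciding whether \eqref{eq:HK}
remains true when $p$ is replaced by $\exp(D)$.

The proof starts from an observation of Jaikin-Zapirain \cite{Jaikin}:
since every element commutes with its powers, $k(G)$ is at least the
average order of an element of $G$. This alone is not enough. Khukhro,
Moret\'o and Zarrin \cite{KMZ} showed that the average order in a
$p$-group need not be bounded below by a fixed power of the average
order in an abelian normal subgroup $A$. Our remedy is to average over
the centralizer of a well-chosen element of $A$. An element $x$ of
this centralizer either has large order, or is forced by a norm
argument to centralize a large cyclic subgroup of $A$. In both cases
$x$ lies in many commuting pairs, and we obtain
$\exp(A)\leq p\cdot k_p(G)^2$. The remaining work is to pass from
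abelian normal sections to the whole defect group in a number of steps
that does not depend on $G$. This is where the classification of finite
simple groups is used.

Section~\ref{sec:first} collects the block theory that we need, and
Section~\ref{sec:abelian} contains the counting argument. In
Section~\ref{sec:simple} we study Sylow subgroups of centralizers in
simple groups. This is applied in Section~\ref{sec:components} to the
action of a defect group on the components. Section~\ref{sec:chief}
deals with the action on abelian chief factors, and the proofs are
completed in Section~\ref{sec:proofs}.

\section{Some first observations}\label{sec:first}

\subsection{Notation}
All groups are finite unless they are matrix groups over an algebraic
closure, and $p$ is a fixed prime. We write $\bF(G)$, $\bE(G)$ and
$\bF^*(G)$ for the Fitting subgroup, the layer and the generalized
Fitting subgroup, and $\exp_p(G)$ for the largest order of a
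$p$-element of $G$. For normal subgroups $N$ and $N_i$ of $G$ we have
\begin{gather*}
\exp_p(G)\leq\exp_p(N)\exp_p(G/N),\qquad k_p(G/N)\leq k_p(G),\\
\exp_p\Bigl(G/\bigcap_iN_i\Bigr)=\max_i\exp_p(G/N_i).
\end{gather*}
Also $\exp_p(\Sy_m)\leq m$. These facts will be used without comment.

When a positive integer $s$ has been specified, we call a number
\emph{small} if it is at most $(ps)^c$ for an absolute constant $c$.
Absolute constants are small, and so is a product of an absolutely
bounded number of small numbers.

\subsection{Subsections and normal subgroups}
Let $B$ be a block of $G$ with defect group $D$, and let $\cF$ be its
fusion system on $D$. This is a saturated fusion system whose morphisms
are induced by conjugation in $G$; see \cite[Chapter~8]{Linckelmann}.
The number $s(B)$ equals the number of $\cF$-conjugacy classes of
elements of $D$. Hence at most $s(B)$ classes of $G$ meet $D$. Brauer's
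formula expresses $k(B)$ as the sum of the positive integers $l(b)$
over the classes of $B$-subsections $(u,b)$, and so $s(B)\leq k(B)$.

Recall that $B$ is \emph{quasi-primitive} if, for every normal subgroup
$N$ of $G$, it covers a unique block $b_N$ of $N$. Principal blocks are
quasi-primitive.

\begin{lemma}\label{lem:cover}
Let $B$ be a quasi-primitive block of $G$ with defect group $D$.
\begin{itemize}
\item[(i)] If $N\trianglelefteq G$, then $D\cap N$ is a defect group
of $b_N$.
\item[(ii)] If $M\leq N$ are normal in $G$ and $N/M$ is a $p$-group,
then $G$ has at most $s(B)$ orbits on the elements of $N/M$.
\item[(iii)] If $P$ is a normal $p$-subgroup of $G$, then
$k_p(G/\bC_G(P))\leq s(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Kn\"orr's theorem \cite[Theorem~9.26]{Navarro}. For the
other parts we use Fong's theorem \cite[Theorem~9.17]{Navarro}: if a
block of $Y\trianglelefteq X$ is $X$-invariant and is covered by only
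one block of $X$, then the defect groups of the latter map onto Sylow
$p$-subgroups of $X/Y$.

In (ii), $b_N$ is the only block of $N$ covering $b_M$, because $N/M$
is a $p$-group. So $N=M(D\cap N)$, and every element of $N/M$ is the
image of an element of $D$. In (iii), every block idempotent of $G$ is
supported on $\bC_G(P)$, so $B$ is the only block covering
$b_{\bC_G(P)}$. Thus $D$ maps onto a Sylow $p$-subgroup of
$G/\bC_G(P)$.
\end{proof}

We also use the standard description of blocks of central products
\cite[Lemma~7.5]{Sambale}. If $X$ is a central product of $X_1$ and
$X_2$, and $R$ is a defect group of a block $b$ of $X$, then
\begin{equation}\label{eq:central}
R=(R\cap X_1)(R\cap X_2),
\end{equation}
and $R\cap X_i$ is a defect group of the block of $X_i$ covered by $b$.

\subsection{Reduced blocks}
Repeated use of the Fong--Reynolds theorem and the K\"ulshammer--Puig
theorem \cite{KP} gives the following well-known reduction; see
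\cite[Proposition~6.1]{EL} and \cite{AE}. Every block is basic Morita
equivalent to a block $B$ of a group $G$ such that
\begin{itemize}
\item[(R1)] $B$ is quasi-primitive, and
\item[(R2)] $N\leq\bZ(G)\bO_p(G)$ whenever $N\trianglelefteq G$ and
$b_N$ is nilpotent.
\end{itemize}
Basic Morita equivalences preserve defect groups and fusion systems
\cite{Puig}, and hence they preserve $s(B)$. We call $B$ \emph{reduced}
if it satisfies (R1) and (R2).

\begin{lemma}\label{lem:reduced}
Let $B$ be a reduced block of $G$ with defect group $D$. Then
$\bF^*(G)=\bZ(G)\bO_p(G)\bE(G)$, and $D\cap L\not\leq\bZ(L)$ for every
component $L$ of $G$.
\end{lemma}

\begin{proof}
By (R2), $\bO_{p'}(G)$ is central, which gives the first claim. Let $N$
be the product of the $G$-conjugates of $L$. By \eqref{eq:central},
$D\cap N$ is the product of the groups $D\cap L^g$, and these are
defect groups of the blocks covered by $b_N$. Those blocks are
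$G$-conjugate, as $b_N$ is $G$-invariant. If $D\cap L\leq\bZ(L)$, it
follows that $b_N$ has a central defect group. Then $b_N$ is nilpotent,
contrary to (R2).
\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $Z\leq\bZ(L)$ and let $y\in L$ be $p$-regular. Then a Sylow
$p$-subgroup of $\bC_L(y)$ maps onto a Sylow $p$-subgroup of
$\bC_{L/Z}(yZ)$.
\end{lemma}

\begin{proof}
On the preimage of $\bC_{L/Z}(yZ)$, the map $g\mapsto[g,y]$ is a
homomorphism to $Z$ with kernel $\bC_L(y)$. Its values have order
dividing that of $y$, so its image is a $p'$-group.
\end{proof}

\section{Abelian normal subgroups}\label{sec:abelian}

In this section abelian groups are written additively when convenient.

\begin{lemma}\label{lem:norm}
Let $A$ be an abelian $p$-group of exponent $p^{r+h}$, and let $x$ be
an automorphism of $A$ whose $p$-part has order dividing $p^f$, where
$f<h$. If $x$ fixes an element of order $p^h$ in $p^rA$, then
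\[
|\bC_A(x):\bC_A(x)\cap p^rA|\geq p^{r-f}.
\]
\end{lemma}

\begin{proof}
Let $u$ be the $p$-part and $v$ the $p'$-part of $x$, and let $z$ be
the given fixed element. By coprime action, $A_1=\bC_A(v)$ is a
$u$-invariant direct summand of $A$. Hence $z=p^ra$ for some
$a\in A_1$. The element
\[
a'=a+u(a)+\cdots+u^{p^f-1}(a)
\]
is fixed by $x$, and $p^ra'=p^fz$ has order $p^{h-f}>1$. So $a'$ has
order $p^{r+h-f}$. On the other hand, $\langle a'\rangle\cap p^rA$ has
order at most $\exp(p^rA)=p^h$.
\end{proof}

\begin{proposition}\label{prop:abelian}
Let $A$ be an abelian $p$-group.
\begin{itemize}
\item[(i)] If a group $H$ acts on $A$ by automorphisms with at most $s$
orbits, then $\exp(A)\leq ps\cdot\exp_p(H)^2$.
\item[(ii)] If $A$ is a normal subgroup of $G$, then
$\exp(A)\leq p\cdot k_p(G)^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\exp(A)=p^e$. Whenever $e=r+h$, the group $p^rA$ contains an
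element of order $p^h$.

(i) Let $\exp_p(H)=p^f$. We may assume that $e>f$. Put $h=f+1$ and
$r=e-h$, and let $\Omega$ be the $H$-orbit of an element of order $p^h$
in $p^rA$. By the orbit counting lemma,
\[
\sum_{x\in H}|\bC_A(x)|\leq s|H|=s\sum_{x\in H}|\bC_A(x)\cap\Omega|.
\]
So some $x$ satisfies $|\bC_A(x)|\leq s|\bC_A(x)\cap\Omega|$. In
particular, $x$ fixes an element of $\Omega$. As
$\Omega\subseteq p^rA$, Lemma~\ref{lem:norm} gives $p^{r-f}\leq s$.
Hence $p^e=p^{r+f+1}\leq ps\cdot p^{2f}$.

(ii) Put $r=\lfloor e/2\rfloor$ and $h=e-r$, and let $\Omega$ be the
$G$-class of an element of order $p^h$ in $p^rA$. For $x\in G$ with
$p$-part $x_p$, let
\[
Y(x)=\langle x_p\rangle\bC_A(x).
\]
This is a $p$-subgroup of $\bC_G(x)$. There are exactly $k_p(G)|G|$
commuting pairs in $G$ whose first entry is a $p$-element. Therefore
\[
\sum_{x\in G}|Y(x)|\leq k_p(G)|G|
=k_p(G)\sum_{x\in G}|\bC_A(x)\cap\Omega|.
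\]
So there is $x\in G$ which centralizes an element of $\Omega$ and
satisfies
\[
k_p(G)\geq|Y(x):\bC_A(x)|\cdot|\bC_A(x):\bC_A(x)\cap p^rA|.
\]
The first factor is the order, say $p^f$, of $x_pA$ in $G/A$. If
$f\geq h$, then $k_p(G)\geq p^h\geq p^r$. If $f<h$, then
Lemma~\ref{lem:norm} applies, because $x_p^{p^f}$ centralizes $A$, and
it gives $k_p(G)\geq p^fp^{r-f}=p^r$. In both cases
$p^e\leq p^{2r+1}\leq p\cdot k_p(G)^2$.
\end{proof}

The next lemma reduces the action on a normal $p$-subgroup to the
action on chief factors.

\begin{lemma}\label{lem:critical}
Let $P$ be a normal $p$-subgroup of $G$, and let $s\geq k_p(G)$.
Suppose that $\exp_p(G/\bC_G(V))\leq b$ for every chief factor $V$ of
$G$ inside $P$. Then $\exp_p(G/\bC_G(P))\leq p^4s^5b$.
\end{lemma}

\begin{proof}
By Thompson's critical subgroup theorem
\cite[Theorem~5.3.11]{Gorenstein}, $P$ has a characteristic subgroup
$Q$ such that $Z:=\bZ(Q)$ equals $\bC_P(Q)$ and $Q/Z$ is elementary
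abelian. Put $a=\exp(Z)$. Then $a\leq ps^2$ by
Proposition~\ref{prop:abelian}(ii).

Let $g\in G$ be a $p$-element. A chief series of $G$ has at most $s$
factors inside $P$, since elements from different layers are not
conjugate. A unipotent matrix $t$ in characteristic $p$ with
$(t-1)^s=0$ has order at most $ps$. Hence there is a power
$n\leq psb$ of $p$ such that $g_1=g^n$ centralizes $Q/Z$ and $Z/Z^p$.

An automorphism of $Z$ that is trivial modulo $Z^p$ has order dividing
$a$, so $g_2=g_1^a$ centralizes $Z$. The map $y\mapsto[y,g_2]$ is now a
homomorphism from $Q/Z$ to $Z$, and so $g_3=g_2^p$ centralizes $Q$. By
the three subgroups lemma, $[P,g_3]\leq\bC_P(Q)=Z$. As $g_3$
centralizes $Z$, its $a$th power centralizes $P$. Thus $g$ acts on $P$
with order at most $psb\cdot pa^2\leq p^4s^5b$.
\end{proof}

\section{Centralizers in simple groups}\label{sec:simple}

Every defect group is a Sylow $p$-subgroup of the centralizer of a
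$p$-regular element. This is the only information on the blocks of
quasisimple groups that we need.

\begin{proposition}\label{prop:simple}
There is an absolute constant $c$ with the following property. Let $S$
be a non-abelian simple group, let $y\in S$ be $p$-regular, and let $Q$
be a Sylow $p$-subgroup of $\bC_S(y)$. Let $\nu$ be the number of
$\Aut(S)$-classes of elements of $S$ that meet $Q$. Then $Q$ has an
abelian normal subgroup $T$ such that $\exp(Q/T)\leq cp^2\nu$.
\end{proposition}

We go through the families of simple groups. By Sylow's theorem, the
class of every $p$-element of $\bC_S(y)$ meets $Q$. Finitely many
groups can be ignored by enlarging $c$, and this disposes of the
sporadic groups, the Tits group, $\Al_5$ and $\Al_6$.

\subsection{Alternating groups}
Let $S=\Al_n$ with $n\geq7$. Suppose that $y$ has $m_i$ cycles of
length $i$, and let $M=\max_im_i$. Only lengths prime to $p$ occur, and
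$\bC_{\Sy_n}(y)=\prod_iC_i\wr\Sy_{m_i}$. So $\exp(Q)\leq M$.

Choose $i$ with $m_i=M$. For $0\leq j\leq M/2p$, a product of $2j$
disjoint $p$-cycles in $\Sy_{m_i}$ gives a $p$-element of $\bC_S(y)$
that moves exactly $2jpi$ points. Hence $\nu>M/2p$, and we may take
$T=1$.

\subsection{Groups of Lie type of small rank}
We use the following two facts about a finite $p$-subgroup $R$ of
$\GL_m(\overline{\FF}_\ell)$.
\begin{itemize}
\item[(a)] If $p=\ell$, then $\exp(R)\leq pm$.
\item[(b)] If $p\neq\ell$, then $R$ is conjugate to a monomial group.
So it has an abelian normal subgroup with quotient of exponent at most
$m$.
\end{itemize}
Suppose that $S$ is of Lie type in characteristic $\ell$ and that the
underlying algebraic group has rank at most $8$. The adjoint
representation embeds $S$ in $\GL_m(\overline{\FF}_\ell)$ with $m$
absolutely bounded, and the result follows from (a) and (b).

\subsection{Classical groups}
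The remaining groups are $S=\Omega/\bZ(\Omega)$, where $\Omega$ is one
of $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ and
$\Omega(V)$, and $V$ is a space of dimension greater than $8$ over a
field of characteristic $\ell$. In characteristic $2$ we regard
odd-dimensional orthogonal groups as symplectic groups. Let
$\hat y\in\Omega$ be a $p$-regular preimage of $y$. By
Lemma~\ref{lem:centralizer}, $Q$ is the image of a Sylow $p$-subgroup
$\hat Q$ of $\bC_\Omega(\hat y)$.

Let $\overline V$ be obtained from $V$ by extending scalars to
$\overline{\FF}_\ell$. Let $M$ be the largest number of Jordan blocks
of $\hat y$ on $\overline V$ having the same size and the same
eigenvalue. The centralizer of $\hat y$ in $\GL(\overline V)$ has a
normal unipotent subgroup whose quotient is a direct product of groups
$\GL_m(\overline{\FF}_\ell)$ with $m\leq M$. If $p\neq\ell$, then
$\hat Q$ meets this unipotent subgroup trivially. If $p=\ell$, then
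$\hat y$ is semisimple and the unipotent subgroup is trivial. In either
case $\hat Q$ embeds in the direct product. By (a) and (b), $Q$ has an
abelian normal subgroup $T$ with $\exp(Q/T)\leq pM$.

It remains to bound $M$. By the normal forms for elements of finite
classical groups, there is a $\hat y$-invariant decomposition
\begin{equation}\label{eq:normalform}
V=W_1\oplus\cdots\oplus W_t\oplus V',\qquad t\geq M/2-2,
\end{equation}
in which the $W_i$ are nonzero and isomorphic to each other as
$\langle\hat y\rangle$-modules. When $V$ carries a form, the sum is
orthogonal and the isomorphisms are isometries.

For linear groups, \eqref{eq:normalform} is given by the rational
canonical form. In the other cases, with one exception, the Jordan
blocks of a given size and eigenvalue are described by an
$M$-dimensional multiplicity space \cite{Wall}. This space carries
either no form or a nondegenerate hermitian, symmetric or alternating
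form. It is therefore a sum of mutually isometric lines or planes and a
remainder of dimension at most $1$, which gives \eqref{eq:normalform}.
The exception is the eigenvalue $1$ in symplectic and orthogonal groups
of characteristic $2$. There the normal form has, for each block size,
at most two summands consisting of a single Jordan block, and all but
at most one of the summands consisting of two blocks are isometric
(see \cite[Chapter~7]{LS} and \cite{GLO}). This again gives
\eqref{eq:normalform}.

If $t\leq4$, then $M\leq12$. So let $t\geq5$. The group $\Sy_t$
permutes the $W_i$, fixes $V'$ pointwise, preserves the form and
commutes with $\hat y$. Being perfect, $\Al_t$ lies in $\Omega$. For
$0\leq j\leq t/2p$, let $g_j\in\Al_t$ be a product of $2j$ disjoint
$p$-cycles. The fixed space of $g_j$ on $\overline V$ is an eigenspace
of largest dimension, and it has codimension $2j(p-1)\dim W_1$.

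The least codimension of an eigenspace is unchanged by multiplication
by scalars. It is also unchanged by automorphisms of $S$, since these
are induced by semilinear maps and, for linear groups, the inverse
transpose map. Hence the images of the $g_j$ lie in distinct
$\Aut(S)$-classes. It follows that $\nu>t/2p$ and $M\leq4p\nu+4$. This
completes the proof of Proposition~\ref{prop:simple}.\qed

\section{The action on the components}\label{sec:components}

\begin{proposition}\label{prop:components}
Let $B$ be a quasi-primitive block of $G$ with defect group $D$, and
let $s\geq s(B)$. Let $E=L_1\cdots L_m$ be a normal subgroup of $G$
that is a product of distinct components, and assume that
$D\cap L_i\not\leq\bZ(L_i)$ for every $i$. Then $D/\bC_D(E)$ has small
exponent.
\end{proposition}

\begin{proof}
Put $S_i=L_i/\bZ(L_i)$ and $D_i=D\cap L_i$, and let $Q_i$ be the image
of $D_i$ in $S_i$. Put $N=E\bC_G(E)$. Since $E$ is perfect,
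$\bC_G(E)=\bC_G(E/\bZ(E))$. So $G/N$ embeds in
$\Out(S_1\times\cdots\times S_m)$.

The group $N$ is the central product of $L_i$ and $\bC_N(L_i)$. By
Lemma~\ref{lem:cover}(i) and \eqref{eq:central}, $D_i$ is a defect
group of a block of $L_i$, and each element of $D\cap N$ acts on $S_i$
as an element of $Q_i$.

\smallskip
\textbf{(1) The number of components.}
Choose $x_i\in D_i\setminus\bZ(L_i)$. The image of $x_1\cdots x_j$ in
$E/\bZ(E)$ has exactly $j$ nontrivial coordinates. These elements of
$D$ are thus pairwise non-conjugate in $G$, and so $m\leq s$.

\smallskip
\textbf{(2) Outer automorphisms.}
For a non-abelian simple group $S$, the group $\Out(S)$ has normal
subgroups $X_2\leq X_1$ such that $X_2$ and $X_1/X_2$ are abelian and
$|\Out(S):X_1|\leq6$. For groups of Lie type these come from the
diagonal and field automorphisms \cite[Theorem~2.5.12]{GLS}, and
otherwise $|\Out(S)|\leq4$. Make the same choice for isomorphic $S_i$.
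We obtain normal subgroups
\[
N\leq G_2\leq G_1\leq G_0\leq G
\]
of $G$, where $G_0$ is the kernel of the action on the set of the
$L_i$, the groups $G_1/G_2$ and $G_2/N$ are abelian, and
$\exp_p(G_0/G_1)\leq6$. By (1), $\exp_p(G/G_1)\leq6s$.

The group $G/G_1$ acts on the Sylow $p$-subgroup of $G_1/G_2$, with at
most $s$ orbits by Lemma~\ref{lem:cover}(ii).
Proposition~\ref{prop:abelian}(i) shows that $\exp_p(G_1/G_2)$ is
small, and hence so is $\exp_p(G/G_2)$. The same argument applies to
the action of $G/G_2$ on the Sylow $p$-subgroup of $G_2/N$. We conclude
that $n:=\exp_p(G/N)$ is small.

\smallskip
\textbf{(3) The structure of $Q_i$.}
An element of $G$ that conjugates a noncentral element of $L_i$ into
$L_i$ must normalize $L_i$. So at most $s$ classes of $S_i$ under
$\Aut(S_i)$ meet $Q_i$. By Lemma~\ref{lem:centralizer}, $Q_i$ is a
Sylow $p$-subgroup of the centralizer of a $p$-regular element of
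$S_i$. Proposition~\ref{prop:simple} now provides a small power $n'$ of
$p$ such that, for every $i$, the $n'$th powers of any two elements of
$Q_i$ commute.

\smallskip
\textbf{(4) The exponent of $Q_i$.}
Let $x\in D_i$ have image $\bar x\in Q_i$ of order $p^e>n'$. Let $\cF$
be the fusion system of $B$ on $D$. After replacing $x$ by an
$\cF$-conjugate and changing $i$ accordingly, we may assume that
$\langle x\rangle$ is fully $\cF$-normalized. Then $\bN_D(\langle
x\rangle)$ induces a Sylow $p$-subgroup of $\Aut_\cF(\langle
x\rangle)$.

The group $\Aut_\cF(\langle x\rangle)$ has at most $s$ orbits on the
generators of $\langle x\rangle$. Its image in $\Aut(\langle\bar
x\rangle)$ therefore has index at most $s$. The Sylow $p$-subgroup of
$\Aut(\langle\bar x\rangle)$ has order $p^{e-1}$ and has a cyclic
subgroup of index at most $2$. So some $u\in\bN_D(\langle x\rangle)$
acts on $\langle\bar x\rangle$ with order at least $p^{e-1}/2s$.

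By (2), $u^n$ lies in $D\cap N$, and so it acts on $S_i$ as an element
of $Q_i$. By (3), $u^{nn'}$ centralizes $\bar x^{n'}$. At most $n'$
automorphisms of $\langle\bar x\rangle$ fix $\bar x^{n'}$. Hence $u$
acts on $\langle\bar x\rangle$ with order at most $n(n')^2$, and
\[
p^e\leq 2ps\cdot n(n')^2.
\]
This shows that $n'':=\max_i\exp(Q_i)$ is small.

\smallskip
Finally, let $g\in D$. Then $g^n\in D\cap N$, so $g^{nn''}$ centralizes
every $S_i$. It therefore centralizes $E$.
\end{proof}

\begin{corollary}\label{cor:nonabelian}
Let $s\geq k_p(G)$, and let $N/M$ be a non-abelian chief factor of $G$
of order divisible by $p$. Then $\exp_p(G/\bC_G(N/M))$ is small.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:components} to the principal block of
$G/M$, with $E=N/M$.
\end{proof}

\section{The action on abelian chief factors}\label{sec:chief}

We cannot treat a chief factor $V$ by induction on $G/\bC_G(V)$,
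because the length of the induction would enter the constant. Instead
we use that $G$ has few orbits on $V$. The description of primitive
linear groups in the next proof is standard; compare \cite{GMP} and
\cite[Section~2]{Fan}.

\begin{lemma}\label{lem:primitive}
Let $U$ be a finite $\FF_p$-space, and let $H\leq\GL(U)$ be irreducible
and primitive, with at most $s$ orbits on $U$. Let $\FF$ be maximal
among the subfields of $\End(U)$ normalized by $H$, and put
$H_0=\bC_H(\FF)$. Then:
\begin{itemize}
\item[(i)] $|H_0:\bC_{H_0}(\bF(H_0))|\leq cs$ for an absolute constant
$c$;
\item[(ii)] $H_0$ has at most $s$ components.
\end{itemize}
\end{lemma}

\begin{proof}
For $N\leq H_0$ let $\FF[N]$ be the $\FF$-span of $N$ in $\End(U)$.
Suppose that $N\trianglelefteq H$. The radical of $\FF[N]$ is
normalized by $H$, so it is zero by irreducibility. As $H$ is
primitive, $\FF[N]$ is simple. Its center is a field normalized by $H$,
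and so it equals $\FF$. Thus $\FF[N]$ is a full matrix algebra over
$\FF$. In particular, $N\leq\FF^\times$ if $N$ is abelian.

(i) Let $F=\bF(H_0)$ and $Z=\bZ(F)\leq\FF^\times$. In a nilpotent group
of class at least $3$, the last noncentral term of the lower central
series is abelian. So $F/Z$ is abelian. Representatives of the cosets
of $Z$ in $F$ span $\FF[F]$, and they are eigenvectors for the
conjugation action of $F$ with distinct characters. Hence
$|F:Z|=\delta^2$, where $\FF[F]\cong M_\delta(\FF)$. As $H_0$
centralizes the cyclic group $Z$, the group that it induces on $F$ has
order at most
\[
|\Aut(F/Z)|\cdot|\Hom(F/Z,Z)|\leq\mu:=\delta^{4\log_2\delta+2}.
\]

We may assume that $\delta\geq2$. Let $|\FF|=q=p^f$. Then $H$ induces a
group of order at most $f\mu$ on $\FF[F]$. This algebra has at least
$q^{\delta-1}$ maximal left ideals, and each of them is the annihilator
of a vector of $U$. Vectors in the same $H$-orbit have conjugate
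annihilators, so $q^{\delta-1}\leq sf\mu$. Since $q\geq2f$, we get
$2^{\delta-1}\leq s\mu$. On the other hand,
$\mu^2\leq c\,2^{\delta-1}$ for an absolute constant $c$. Therefore
$\mu\leq cs$.

(ii) Let $L_1,\ldots,L_m$ be the components of $H_0$, with $m\geq1$,
and let $E$ be their product. The matrix algebra $\FF[E]$ is generated
by the pairwise commuting subalgebras $\FF[L_i]$. The radical of
$\FF[L_i]$ generates a nilpotent ideal of $\FF[E]$, and the center of
$\FF[L_i]$ is central in $\FF[E]$. Hence $\FF[L_i]\cong\End_\FF(X_i)$
for an $\FF$-space $X_i$ of dimension at least $2$, and $U$ contains
the $\FF[E]$-module $X_1\otimes\cdots\otimes X_m$.

For $0\neq v\in U$, let $t(v)$ be the number of $i$ for which
$\FF[L_i]v$ is an irreducible $\FF[L_i]$-module. The function $t$ is
constant on $H$-orbits, and it takes the value $m$ on pure tensors.
Choose linearly independent $a_i,b_i\in X_i$. For $0\leq j\leq m-2$,
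the vector
\[
a_1\otimes\cdots\otimes a_j\otimes
(a_{j+1}\otimes\cdots\otimes a_m+b_{j+1}\otimes\cdots\otimes b_m)
\]
has $t=j$. So $t$ takes at least $m$ values, and $m\leq s$.
\end{proof}

\begin{proposition}\label{prop:chief}
Let $s\geq k_p(G)$, and let $V$ be a chief factor of $G$ of $p$-power
order. Then $\exp_p(G/\bC_G(V))$ is small.
\end{proposition}

\begin{proof}
Put $H=G/\bC_G(V)$. Then $k_p(H)\leq s$. Every element of $V$ is the
image of a $p$-element of $G$, so $H$ has at most $s$ orbits on $V$.

Choose a decomposition $V=U_1\oplus\cdots\oplus U_r$ into nonzero
subspaces permuted by $H$, with $r$ as large as possible. The number of
nonzero components of a vector is $H$-invariant, so $r\leq s$. The
stabilizer of $U_i$ induces an irreducible primitive group $H_i$ on
$U_i$, with at most $s$ orbits. Choose a field $\FF_1$ for $H_1$ as in
Lemma~\ref{lem:primitive}. Conjugation by $H$ carries it to
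well-defined fields $\FF_i\subseteq\End(U_i)$. Put
$H_{i,0}=\bC_{H_i}(\FF_i)$.

The group $H$ permutes the pairs $(i,L)$ in which $L$ is a component of
$H_{i,0}$. By Lemma~\ref{lem:primitive}(ii) there are at most $s^2$
such pairs. Let $R$ be the normal subgroup of $H$ consisting of the
elements that
\begin{itemize}
\item stabilize every $U_i$ and every pair $(i,L)$, and
\item centralize every non-abelian chief factor of $H$ of order
divisible by $p$.
\end{itemize}
Then $R$ is $p$-solvable, and $\exp_p(H/R)$ is small by
Corollary~\ref{cor:nonabelian}. Let $R_0=R'\bO^p(R)$. As $R/R_0$ is an
abelian normal $p$-subgroup of $H/R_0$, it has small exponent by
Proposition~\ref{prop:abelian}(ii). It remains to show that
$\exp_p(R_0)$ is small.

Let $g\in R_0$ be a $p$-element, and let $g_i$ be its image in $H_i$.
Every homomorphism from $R$ to an abelian $p$-group kills $g$. Since
$R$ acts on $\FF_i$ through a cyclic group, it follows that
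$g_i\in H_{i,0}$.

We claim that $g_i$ centralizes every component $L$ of $H_{i,0}$. The
image $R_i$ of $R$ in $H_i$ is a normal subgroup, so either
$[L,R_i]=1$ or $L\leq R_i$. In the second case $L$ is $p$-solvable, and
so $S=L/\bZ(L)$ is a $p'$-group. By the structure of automorphism
groups of simple groups \cite[Theorem~2.5.12]{GLS},
$\Aut(S)/\bO_{p'}(\Aut(S))$ is then a cyclic $p$-group, induced by field
automorphisms if it is nontrivial. As $R$ normalizes $L$, the
automorphism of $S$ induced by $g$ lies in $\bO_{p'}(\Aut(S))$ and is
therefore trivial. This proves the claim.

By Lemma~\ref{lem:primitive}(i), there is a power $n\leq cs$ of $p$
such that $g_i^n$ also centralizes $\bF(H_{i,0})$, for every $i$. Then
$g_i^n$ centralizes $\bF^*(H_{i,0})$, and so it lies in
$\bF(H_{i,0})$. This is a $p'$-group because $H_i$ is irreducible.
Hence $g_i^n=1$ for all $i$, that is, $g^n=1$.
\end{proof}

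\section{Proof of Theorems \ref{thm:main} and
\ref{thm:subsections}}\label{sec:proofs}

We first treat principal blocks. The general case is then reduced to
this one.

\begin{proposition}\label{prop:principal}
If $s\geq k_p(G)$, then $\exp_p(G)$ is small.
\end{proposition}

\begin{proof}
We may assume that $\bO_{p'}(G)=1$. Then $\bF^*(G)=PE$, where
$P=\bO_p(G)$ and $E=\bE(G)$, and $p$ divides $|L/\bZ(L)|$ for every
component $L$. Proposition~\ref{prop:components}, applied to the
principal block, shows that $\exp_p(G/\bC_G(E))$ is small. By
Proposition~\ref{prop:chief} and Lemma~\ref{lem:critical},
$\exp_p(G/\bC_G(P))$ is small as well. Finally,
$\bC_G(P)\cap\bC_G(E)=\bZ(\bF^*(G))$ is an abelian normal $p$-subgroup,
and it has small exponent by Proposition~\ref{prop:abelian}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subsections}]
By Section~\ref{sec:first}, we may assume that $B$ is a reduced block
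of $G$. Put $s=s(B)$, $P=\bO_p(G)$, $E=\bE(G)$ and $H=G/\bC_G(P)$.

Lemma~\ref{lem:cover}(iii) gives $k_p(H)\leq s$. So $\exp_p(H)$ is
small by Proposition~\ref{prop:principal}. By Lemma~\ref{lem:reduced}
and Proposition~\ref{prop:components}, $D/\bC_D(E)$ also has small
exponent. Hence there is a small power $n$ of $p$ such that $g^n$
centralizes $PE$ for every $g\in D$. Since $\bF^*(G)=\bZ(G)PE$, the
element $g^n$ is a $p$-element of $\bZ(\bF^*(G))$, and so it lies in
$\bZ(P)$.

The group $H$ acts on $\bZ(P)$, with at most $s$ orbits by
Lemma~\ref{lem:cover}(ii). By Proposition~\ref{prop:abelian}(i),
$\exp(\bZ(P))\leq ps\cdot\exp_p(H)^2$, which is small. Therefore
$\exp(D)\leq n\cdot\exp(\bZ(P))$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $D\neq1$. Fan \cite{Fan} proved that
$k(B)\geq2\sqrt{p-1}$ for every $p$-block of positive defect, and for
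principal blocks this is \cite[Theorem~1.1]{HSF}. Hence
$p\leq k(B)^2$ and $p\cdot s(B)\leq k(B)^3$. Now apply
Theorem~\ref{thm:subsections}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
By \cite[Theorem~2.13]{DDMS}, $D$ has a powerful subgroup of index at
most $p^{r(\lceil\log_2r\rceil+1)}$. That subgroup is a product of at
most $r$ cyclic subgroups, by \cite[Corollary~2.8]{DDMS}. Thus
\[
|D|\leq\exp(D)^r\,p^{r(\lceil\log_2r\rceil+1)}.
\]
The first bound follows from Theorem~\ref{thm:subsections}, and the
second from the first and the inequality $p\cdot s(B)\leq k(B)^3$.
\end{proof}

\end{document}
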